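\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Qc}{\mathsf{Q}_{\chi^2}}
\newcommand{\tD}{\tilde D}

\begin{document}
\title{Exact Asymptotics and Optimality of\\ Hoeffding-Like Hypothesis Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A known distribution $P$ on $k$ letters is to be tested against an unknown
alternative $Q$, using $n$ independent observations. A divergence test, such as
the Hoeffding test, does so by thresholding a divergence between the empirical
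distribution and $P$. For a fixed type-I error, Harsha, Ravi, and Koch found the
terms of order $n$ and $\sqrt n$ in $-\ln\beta_n$, where $\beta_n$ is the type-II
error. We show that the next term is $\frac k4\ln n$ for every smooth divergence.
For $k\ge3$ we also find the remaining bounded term, and thus $\beta_n$ up to a
factor $1+o(1)$, without any non-lattice assumption. For the Hoeffding test, the
type-I error may vanish at any subexponential rate. We then prove a converse over
all tests that do not know $Q$, which matches up to $o(1)$ on average over $Q$, and
we determine exactly which constant terms can be achieved locally uniformly in $Q$.
\end{abstract}

\section{Introduction}
In binary hypothesis testing, one decides whether $n$ independent observations
were drawn from a null distribution $P$ or from an alternative $Q$. Suppose that
the alphabet has $k$ letters and that the probability of wrongly rejecting $P$
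(the type-I error) may not exceed $\epsilon\in(0,1)$. If $Q$ is known, then the
smallest probability $\beta_n$ of wrongly accepting $P$ (the type-II error) is that
of the Neyman--Pearson test, and
\begin{equation}\label{eq:NP}
-\ln\beta_n=nD(P\|Q)-\sqrt{nV(P\|Q)}\,z_\epsilon+\tfrac12\ln n+O(1).
\end{equation}
Here $z_\epsilon$ is the upper $\epsilon$-quantile of the standard normal law, and
the Kullback--Leibler (KL) divergence $D(P\|Q)$ and $V(P\|Q)$ are the mean and the
variance of $\ln(P_i/Q_i)$ under $P$. The $O(1)$ term is also understood
\cite{Strassen,Moulin}.

If $Q$ is unknown, one may use the Hoeffding test \cite{Hoeffding}, which
thresholds the KL divergence between the empirical distribution and $P$, or a
\emph{divergence test}, which uses another divergence in its place. Harsha, Ravi,
and Koch \cite[Th.~1]{HRK22} proved, for a class of divergences that are locally
proportional to the $\chi^2$-divergence, that
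\begin{equation}\label{eq:HRK}
-\ln\beta_n=nD(P\|Q)-\sqrt{nV(P\|Q)\Qc^{-1}(\epsilon)}
+O(\max\{\delta_n\sqrt n,\ln n\}).
\end{equation}
In \eqref{eq:HRK}, $\Qc$ is the tail function of the chi-squared law with $k-1$
degrees of freedom, and $\delta_n$ is the rate at which the test statistic
approaches that law. For the Hoeffding test, the remainder is $O(\ln n)$. In
\cite{HRK24}, the same authors found the second-order term for arbitrary smooth
divergences, and in \cite{HRK26} they treated two-sample tests. Watanabe
\cite{Watanabe} gave a test whose second-order term is Pareto-optimal; as reported
in \cite{HRK24}, he also presented the second-order term of the Hoeffding test in
2018. For finitely many alternatives that are known to the test, finer expansions
appear in \cite{HM,YKE}. To our knowledge, the coefficient of $\ln n$ has not been
determined when the alternative is unrestricted.

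This paper gives the counterpart of \eqref{eq:NP} for an unknown alternative. We
show that the third-order term of every divergence test is $\frac k4\ln n$. For
$k\ge3$, we reduce the remainder to $o(1)$. The constant term separates tests that
\eqref{eq:HRK} cannot tell apart: for example, the comparison between the Hoeffding
test and Pearson's test is governed by the skewness of the log-likelihood ratio.
We also show that, on average over a surface of alternatives surrounding $P$, no
test improves on a divergence test by even an additive constant in $-\ln\beta_n$.

Our analysis draws on two classical lines of work. The first is the theory of sharp
large deviations \cite{BR,Iltis,AB,BB}, from which we take the idea of expanding
around a dominating point, where the curvature of the set enters the prefactor.
There the set is fixed, whereas ours shrinks to $P$, and this changes the power of
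$n$. The second is the use of lattice-point counting in chi-squared approximation
\cite{Esseen,Yarnold}. For power divergences and fixed $\epsilon$, the results of
\cite{UZ,AZU} on the type-I error are stronger than what we need. Our converse,
however, requires an estimate for convex sets with no control on their smoothness,
which we prove below.

Section~\ref{sec:problem} fixes the setting, and Section~\ref{sec:results} states
the results. Sections~\ref{sec:pf1}--\ref{sec:pf3} contain the proofs, with three
lemmas deferred to the appendices. Section~\ref{sec:conc} concludes.

\section{Notations and Problem Formulation}\label{sec:problem}
\subsection{Notations}
Let $k\ge2$ and $d\triangleq k-1$. We fix a distribution $P$ on $k$ letters with
positive entries and denote by $\cQ$ the set of all other distributions with
positive entries. A distribution is identified with the vector of its first $d$
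entries, and all inner products $x\cdot y$ and norms $|x|$ are those of $\RR^d$.
For a displacement $v\in\RR^d$, we put $v_k\triangleq-\sum_{i\le d}v_i$. The Fisher
matrix $J$ is given by $v^TJv=\sum_{i=1}^kv_i^2/P_i$, and
$\det J=\prod_{i=1}^kP_i^{-1}$. Let $W$ be a centered Gaussian vector with
covariance $J^{-1}$ and density $\varphi$. We write $x_+=\max\{x,0\}$, and
$a_n\sim b_n$ if $a_n/b_n\to1$. For an ellipsoid $K$ centered at the origin,
$C_n\to K$ means that $(1-o(1))K\subseteq C_n\subseteq(1+o(1))K$.

Let $t_{Z^n}$ be the type of the observations $Z^n$, and let
$X_n\triangleq\sqrt n(t_{Z^n}-P)$. Define $\theta=\theta(Q)\in\RR^d$ by
\[
\theta_i\triangleq\ln\frac{Q_i}{P_i}-\ln\frac{Q_k}{P_k},\quad i=1,\dots,d.
\]
The map $Q\mapsto\theta$ is a diffeomorphism from $\cQ$ onto $\RR^d\setminus\{0\}$.
We have $\theta^TJ^{-1}\theta=V(P\|Q)$ and
\begin{equation}\label{eq:LR}
\frac{Q^n(Z^n)}{P^n(Z^n)}=\exp\{-nD(P\|Q)+\sqrt n\,\theta\cdot X_n\}.
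\end{equation}
The group $\{\theta\cdot m:m\in\ZZ^d\}$ either equals $h\ZZ$ for some $h=h(Q)>0$
(the \emph{lattice} case) or is dense in $\RR$, in which case we set $h(Q)=0$. For
$k\ge3$, only countably many directions of $\theta$ are lattice. For $k\ge3$, let
\begin{equation}\label{eq:Psi}
\Psi_0\triangleq1,\qquad
\Psi_h(\xi)\triangleq\frac{h}{\Gamma(k/2)}\sum_{j\in\ZZ}
(\xi+jh)_+^{k/2-1}e^{-(\xi+jh)},\quad h>0.
\end{equation}
The function $\Psi_h$ is positive, continuous, and periodic, so $\ln\Psi_h$ is
bounded and uniformly continuous.

\subsection{Divergence and Divergence Test}
Since $P$ is fixed, a divergence $\tD$ enters only through the function
$F(v)\triangleq\tD(P+v\|P)\in[0,\infty]$.

\begin{definition}\label{def:div}
The divergence $\tD$ is \emph{regular} if the following hold:
\begin{enumerate}
\item $F$ is twice continuously differentiable near $0$, and
\begin{equation}\label{eq:F}
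F(v)=v^TAv+B(v)+o(|v|^3),\quad\text{as }v\to0,
\end{equation}
where $A$ is symmetric and positive definite, $B$ is continuous, and
$B(tv)=t^3B(v)$ for $t\ge0$.
\item $\inf_{|v|\ge\delta}F(v)>0$ for every $\delta>0$.
\end{enumerate}
\end{definition}
All divergences treated in \cite{HRK22,HRK24}, extended by lower limits to the
boundary of the simplex, are regular. For them, $B$ is a cubic form. We make no
assumption on the distribution of the test statistic.

A \emph{test} is a function $T_n$ of $Z^n$ with values in $[0,1]$, interpreted as
the probability of accepting $P$. Its errors are
$\alpha_n(T_n)\triangleq1-\EE_P[T_n]$ and $\beta_n(T_n,Q)\triangleq\EE_Q[T_n]$. The
divergence test $T_n^{\tD}(r)$ accepts $P$ if, and only if,
$\tD(t_{Z^n}\|P)<r$. As $r$ varies, we obtain finitely many nested acceptance
regions. The smallest one with $\alpha_n\le\epsilon$ minimizes the type-II error for
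all $Q$ at once. We denote the corresponding test by $T_n^{\tD}$ and its type-II
error by $\beta_n^{\tD}(Q)$.

Let $c>0$ satisfy $\Pr\{W^TAW\ge c\}=\epsilon$, and let
$K\triangleq\{x:x^TAx\le c\}$. In the \emph{normalized coordinates}
$u=(A/c)^{1/2}x$, the ellipsoid $K$ becomes the unit ball $\BB$, its boundary
$\partial K$ becomes the unit sphere $\Sp$ with surface measure $\omega$, and the
law of $W$ becomes a Gaussian measure $\gamma$ with density $\psi$. Let $\mu$ be
the probability measure on $\partial K$ that is proportional to $\psi\,d\omega$ in
these coordinates. It is the law of $W$ given $W^TAW=c$. For $Q\in\cQ$, define
\[
\sigma_Q\triangleq\sqrt{\theta^TA^{-1}\theta},\qquad
s_Q\triangleq\sqrt c\,\sigma_Q,\qquad
x_Q\triangleq\frac{\sqrt c}{\sigma_Q}A^{-1}\theta .
\]
Thus $x_Q$ maximizes $\theta\cdot x$ over $K$, and $s_Q$ is the maximum. The map
$Q\mapsto(x_Q,s_Q)$ is a diffeomorphism onto $\partial K\times(0,\infty)$. Its
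inverse $(x,s)\mapsto Q_{x,s}$ is given by $\theta=sAx/c$.

\section{Exact Asymptotics of the Divergence Test}\label{sec:results}
Put $\bar B\triangleq\int B\,d\mu$, which vanishes if $B$ is a cubic form, and define
\begin{align}
\Lambda_n(Q)&\triangleq nD(P\|Q)-s_Q\sqrt n+\frac k4\ln(n\sigma_Q^2)
-\frac{k-2}4\ln c+\frac12x_Q^TJx_Q+\frac12\ln\frac{2\pi\det A}{\det J},
\label{eq:Lambda}\\
b(Q)&\triangleq\frac{s_Q}{2c}\bigl(B(x_Q)-\bar B\bigr).\label{eq:b}
\end{align}

\begin{theorem}\label{thm:main}
Let $\tD$ be regular and $0<\epsilon<1$.\\
Part 1: For every $k\ge2$, uniformly on compact subsets of $\cQ$,
\[
-\ln\beta_n^{\tD}(Q)=nD(P\|Q)-s_Q\sqrt n+\frac k4\ln n+O(1).
\]
Part 2: For every $k\ge3$ and every $Q\in\cQ$,
\[
-\ln\beta_n^{\tD}(Q)=\Lambda_n(Q)+b(Q)
-\ln\Psi_{h(Q)}\bigl(n\,\theta\cdot P+s_Q\sqrt n-b(Q)\bigr)+o(1).
\]
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:pf1}.\end{IEEEproof}

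The coefficient $k/4$ has a geometric explanation. By \eqref{eq:LR}, the type-II
error comes from a cap of $K$ around $x_Q$ whose depth is of order $n^{-1/2}$ and
whose width is therefore of order $n^{-1/4}$. The $P$-probability of this cap is of
order $n^{-1/2}n^{-(k-2)/4}=n^{-k/4}$.

\begin{remark}
For $k=2$, the type-I error has jumps of order $n^{-1/2}$, so the bounded term
depends on how the endpoints of the acceptance interval are rounded. We do not give
a closed form for it.
\end{remark}

We next specialize Theorem~\ref{thm:main} to the $f$-divergence
$D_f(T\|P)=\sum_iP_if(T_i/P_i)$. We abbreviate $D=D(P\|Q)$, $V=V(P\|Q)$, and
$S=\sum_iP_i(\ln(P_i/Q_i)-D)^3$.

\begin{corollary}\label{cor:f}
Let $k\ge3$. Let $f$ be convex and three times continuously differentiable near
$1$, with $f(1)=0$ and $f''(1)>0$. Put $c=\Qc^{-1}(\epsilon)$ and
$b=-\frac{f'''(1)}{f''(1)}\frac{cS}{6V}$. Then, for every $Q\in\cQ$,
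\begin{align*}
-\ln\beta_n^{D_f}(Q)={}&nD-\sqrt{nVc}+\frac k4\ln(nV)-\frac{k-2}4\ln c
+\frac c2+\frac12\ln(2\pi)+b\\
&-\ln\Psi_{h(Q)}\bigl(n\,\theta\cdot P+\sqrt{nVc}-b\bigr)+o(1).
\end{align*}
\end{corollary}
\begin{IEEEproof}
The divergence $2D_f/f''(1)$ defines the same tests. It satisfies \eqref{eq:F} with
$A=J$ and $B(v)=\frac{f'''(1)}{3f''(1)}\sum_{i=1}^kv_i^3/P_i^2$, and the second
condition of Definition~\ref{def:div} follows from convexity. Now substitute
$\sigma_Q^2=V$ and $(x_Q)_i=\sqrt{c/V}\,P_i(D-\ln(P_i/Q_i))$ in \eqref{eq:Lambda}
and \eqref{eq:b}.
\end{IEEEproof}

For the Hoeffding test $b=cS/(6V)$, and for Pearson's $\chi^2$ test $b=0$. Hence,
for non-lattice $Q$, the ratio of their type-II errors tends to $e^{-cS/(6V)}$. The
Hoeffding test is the better one if $S>0$ and the worse one if $S<0$.

For the Hoeffding test, $\epsilon$ need not be fixed.

\begin{theorem}\label{thm:van}
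Let $k\ge3$ and $Q\in\cQ$. Suppose that $\limsup\epsilon_n<1$ and
$\ln(1/\epsilon_n)=o(n)$. Let $c_n=\Qc^{-1}(\epsilon_n)$, and let $P_n^*$ minimize
$D(T\|Q)$ subject to $2nD(T\|P)\le c_n$. The smallest type-II error $\beta_n$ of a
Hoeffding test with type-I error at most $\epsilon_n$ satisfies
\[
-\ln\beta_n=nD(P_n^*\|Q)+\frac k4\ln(nV)-\frac{k-2}4\ln c_n+\frac12\ln(2\pi)
-\ln\Psi_{h(Q)}(n\,\theta\cdot P_n^*)+o(1).
\]
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:pf2}.\end{IEEEproof}

We now compare divergence tests with arbitrary tests. For a single $Q$, the
Neyman--Pearson test does better, so a converse has to weigh different alternatives
against each other. A smooth function $s:\partial K\to(0,\infty)$ describes a closed
surface $\{Q_{x,s(x)}:x\in\partial K\}$ of alternatives around $P$. We define the
\emph{average gain} of a test on this surface as
\[
\mathcal G_n(T_n)\triangleq\int_{\partial K}
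\frac{-\ln\beta_n(T_n,Q_{x,s(x)})-\Lambda_n(Q_{x,s(x)})}{s(x)}\,\mu(dx).
\]

\begin{theorem}\label{thm:opt}
Let $k\ge3$ and $0<\epsilon<1$. Fix a positive-definite $A$ and a smooth
$s:\partial K\to(0,\infty)$.\\
Part 1: For every regular $\tD$ with matrix $A$, we have
$\mathcal G_n(T_n^{\tD})\to0$.\\
Part 2: For every sequence of tests with $\alpha_n(T_n)\le\epsilon$, we have
$\limsup_n\mathcal G_n(T_n)\le0$.
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:pf3}.\end{IEEEproof}

The tests in Part 2 may be randomized and may depend on the surface. As an example,
take $A=J$ and $s$ constant. For $v>0$, let $\pi_v$ be the law of $Q$ under which
$J^{-1/2}\theta$ is uniform on the sphere of radius $\sqrt v$, so that $V(P\|Q)=v$.
With $c=\Qc^{-1}(\epsilon)$, Theorem~\ref{thm:opt} reads
\begin{align*}
\max_{T_n:\,\alpha_n(T_n)\le\epsilon}\int-\ln\beta_n(T_n,Q)\,\pi_v(dQ)
={}&n\int D(P\|Q)\,\pi_v(dQ)-\sqrt{nvc}+\frac k4\ln(nv)\\
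&-\frac{k-2}4\ln c+\frac c2+\frac12\ln(2\pi)+o(1),
\end{align*}
and the Hoeffding test attains the right-hand side for every $v$.

Theorem~\ref{thm:opt} gives the only constraint on the constant term. Call a
continuous function $g:\cQ\to\RR$ \emph{achievable} if some sequence of tests with
$\alpha_n(T_n)\le\epsilon$ satisfies
$-\ln\beta_n(T_n,Q)\ge\Lambda_n(Q)+g(Q)-o(1)$ uniformly on compact subsets of $\cQ$.

\begin{corollary}\label{cor:region}
Let $k\ge3$. A continuous function $g$ is achievable if, and only if,
\begin{equation}\label{eq:region}
\int_{\partial K}\sup_{s>0}\frac{g(Q_{x,s})}{s}\,\mu(dx)\le0.
\end{equation}
\end{corollary}

In particular, $g=0$ is achievable, and no other $g\ge0$ is. Some averaging or
uniformity is necessary in such a converse. This is shown by the following analogue
of Hodges' superefficient estimator \cite{LeCam}.

\begin{proposition}\label{prop:hodges}
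Let $k\ge3$ and $a_n=o(\sqrt n)$. There are tests with $\alpha_n(T_n)\le\epsilon$
such that, for every $Q\in\cQ$ and all $n\ge n_0(Q)$,
\[
-\ln\beta_n(T_n,Q)\ge nD(P\|Q)-s_Q\sqrt n+a_n.
\]
\end{proposition}

Corollary~\ref{cor:region} and Proposition~\ref{prop:hodges} are proved at the end of
Section~\ref{sec:pf3}. Besides standard calculus, our proofs use the following two
facts; see \cite{Prekopa}.
\begin{itemize}
\item \emph{Pr\'ekopa's theorem:} if $f(\tau,y)$ is jointly log-concave, then
$\tau\mapsto\int f(\tau,y)\,dy$ is log-concave.
\item \emph{The Pr\'ekopa--Leindler inequality:} if $f,f_0,f_1\ge0$ are measurable and
$f(\frac{y+y'}2)^2\ge f_0(y)f_1(y')$ for all $y,y'$, then
$(\int f)^2\ge\int f_0\int f_1$.
\end{itemize}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:pf1}
By Stirling's formula, uniformly over positive distributions $Q$ and over types $T$
in a small neighborhood of $P$,
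\begin{equation}\label{eq:stirling}
Q^n(t_{Z^n}=T)=(2\pi n)^{-d/2}\Bigl(\prod_{i=1}^kT_i\Bigr)^{-1/2}
e^{-nD(T\|Q)}\bigl(1+O(1/n)\bigr).
\end{equation}
We first locate the optimal threshold and then sum \eqref{eq:stirling} over the
accepted types.

\subsection{The Threshold}
\begin{lemma}\label{lem:lattice}
Let $K\subset\RR^d$ be an ellipsoid centered at $0$. For a convex set
$C\subseteq2K$, a function $w$, $R>0$, and $z\in\RR^d$, let
\[
\Delta\triangleq R^{-d}\sum_{x\in C\cap R^{-1}(\ZZ^d+z)}w(x)-\int_Cw(x)\,dx .
\]
The following hold as $R\to\infty$, uniformly in $z$.
\begin{enumerate}
\item[(a)] $\Delta=O(\|w\|/R)$ uniformly in $C$ and $w$, where $\|w\|$ is the sum
of the supremum norm and the Lipschitz constant of $w$ on $3K$.
\item[(b)] If $d\ge2$, if $w$ is a fixed positive constant or a fixed Gaussian
density, and if $C\to K$, then $\Delta=o(1/R)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:lattice}.\end{IEEEproof}

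Expanding \eqref{eq:stirling} with $Q=P$ gives, uniformly over bounded $x$ in the
range of $X_n$,
\[
P^n(X_n=x)=n^{-d/2}\varphi(x)\Bigl(1+\frac{p(x)}{\sqrt n}+O(1/n)\Bigr),\qquad
p(x)=\sum_{i=1}^k\Bigl(\frac{x_i^3}{6P_i^2}-\frac{x_i}{2P_i}\Bigr).
\]
Since $p$ is odd, $\int_Kp\varphi=0$. We apply Lemma~\ref{lem:lattice} with
$R=\sqrt n$ to $\varphi$, and its part (a) to $p\varphi$. For convex sets
$C_n\subseteq2K$, this yields
\begin{equation}\label{eq:clt}
P^n(X_n\in C_n)-\Pr\{W\in C_n\}=
\begin{cases}
O(n^{-1/2}),&\text{uniformly in }C_n,\\
o(n^{-1/2}),&\text{if }k\ge3\text{ and }C_n\to K.
\end{cases}
\end{equation}

Fix $y\in\RR$, and let $C_n=\{x:nF(x/\sqrt n)<c+y/\sqrt n\}$. By
Definition~\ref{def:div}, $F$ is convex near $0$, the set $C_n$ is convex for large
$n$, and $C_n\to K$. By \eqref{eq:F}, the ray through $x\in\partial K$ leaves $C_n$
at the point
\begin{equation}\label{eq:radial}
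\Bigl(1+\frac{y-B(x)}{2c\sqrt n}+o(n^{-1/2})\Bigr)x,
\end{equation}
uniformly in $x$ and in bounded $y$. Integrating in normalized polar coordinates,
we get
\[
\Pr\{W\in C_n\}=1-\epsilon+\frac{y-\bar B}{2c\sqrt n}\int_\Sp\psi\,d\omega
+o(n^{-1/2}).
\]
If $k\ge3$, then by \eqref{eq:clt} the type-I error is eventually below $\epsilon$
when $y>\bar B$, and eventually above $\epsilon$ when $y<\bar B$. If $k=2$, the same
holds provided that $|y|$ is large enough. By monotonicity,
$T_n^{\tD}=T_n^{\tD}(r_n)$ for thresholds satisfying
\begin{equation}\label{eq:rn}
nr_n=c+\frac{y_n}{\sqrt n},\qquad y_n=O(1),\qquad
\text{and }y_n\to\bar B\text{ if }k\ge3.
\end{equation}

\subsection{The Type-II Error}
\begin{lemma}\label{lem:cap}
Let $\tD$ be regular, $Q_n\to Q$ in $\cQ$, $r_n\to0$, and $\liminf nr_n>0$. Let
$v_n$ minimize $D(P+v\|Q_n)$ subject to $F(v)\le r_n$, and let $E_n$ be the minimum.
Define $\rho_n$ by
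\begin{equation}\label{eq:cap}
\beta_n\bigl(T_n^{\tD}(r_n),Q_n\bigr)=\rho_n\,
\frac{r_n^{(k-2)/4}}{\sigma_Q^{k/2}}\sqrt{\frac{\det J}{2\pi n\det A}}\;e^{-nE_n}.
\end{equation}
Then $F(v_n)=r_n$ for large $n$, $v_n/\sqrt{r_n}\to A^{-1}\theta(Q)/\sigma_Q$, and
the following hold.
\begin{enumerate}
\item[(a)] $\limsup_n|\ln\rho_n|\le h(Q)$.
\item[(b)] If $k\ge3$, $Q_n=Q$, and either $r_n=O(1/n)$ or $\tD$ is twice the KL
divergence, then $\rho_n=\Psi_{h(Q)}(n\,\theta\cdot(P+v_n))+o(1)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:cap}.\end{IEEEproof}

Let $Q_n\to Q$, and let $r_n$ be as in \eqref{eq:rn}. By Lemma~\ref{lem:cap},
$x_n\triangleq\sqrt n\,v_n\to x_Q$. For bounded $x$, Taylor's theorem gives
\begin{equation}\label{eq:taylor}
nD(P+x/\sqrt n\,\|Q_n)=nD(P\|Q_n)-\sqrt n\,\theta(Q_n)\cdot x+\tfrac12x^TJx+o(1).
\end{equation}
From $F(v_n)=r_n$, we obtain $x_n^TAx_n=c+(y_n-B(x_Q)+o(1))/\sqrt n$. The
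Cauchy--Schwarz inequality then yields
\begin{equation}\label{eq:phase}
\sqrt n\,\theta(Q_n)\cdot x_n\le
s_{Q_n}\sqrt n+\frac{s_Q}{2c}\bigl(y_n-B(x_Q)\bigr)+o(1).
\end{equation}
The point \eqref{eq:radial} with $x=x_{Q_n}$ and $y=y_n$ is feasible, tends to $x_Q$,
and attains the right-hand side of \eqref{eq:phase}. Since $x_n$ minimizes
\eqref{eq:taylor} over the feasible points, \eqref{eq:phase} holds with equality.
Hence
\begin{equation}\label{eq:En}
nE_n=nD(P\|Q_n)-s_{Q_n}\sqrt n+\frac{s_Q}{2c}\bigl(B(x_Q)-y_n\bigr)
+\tfrac12x_Q^TJx_Q+o(1).
\end{equation}
Substituting \eqref{eq:En} and $r_n\sim c/n$ in \eqref{eq:cap}, we arrive at
\begin{equation}\label{eq:final}
-\ln\beta_n^{\tD}(Q_n)=\Lambda_n(Q_n)+\frac{s_Q}{2c}\bigl(B(x_Q)-y_n\bigr)
-\ln\rho_n+o(1).
\end{equation}
By \eqref{eq:rn} and Lemma~\ref{lem:cap}(a), the terms after $\Lambda_n(Q_n)$ are
bounded. Since this holds for every convergent sequence $Q_n$, Part 1 follows by
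compactness. For $k\ge3$ and $Q_n=Q$, equality in \eqref{eq:phase} reads
$n\,\theta\cdot v_n=s_Q\sqrt n-b(Q)+o(1)$. Part 2 thus follows from \eqref{eq:final}
and Lemma~\ref{lem:cap}(b). This proves Theorem~\ref{thm:main}.

For later use, we record another consequence of \eqref{eq:final}: if $k\ge3$ and
$Q_n\to Q$, then
\begin{equation}\label{eq:unif}
\liminf_{n\to\infty}\bigl[-\ln\beta_n^{\tD}(Q_n)-\Lambda_n(Q_n)\bigr]\ge b(Q)-h(Q).
\end{equation}

\section{Proof of Theorem~\ref{thm:van}}\label{sec:pf2}
Take $F(v)=2D(P+v\|P)$, so that $A=J$. For $y$ bounded away from zero, $\Qc(y)$ lies
between two positive multiples of $y^{d/2-1}e^{-y/2}$. In particular, $c_n=o(n)$,
and $-(\ln\Qc)'$ is bounded away from zero in this range. We first show that, if
$r\to0$ and $\liminf nr>0$, then
\begin{equation}\label{eq:alpha}
\alpha_n\bigl(T_n^{\tD}(r)\bigr)=\Qc(nr)\bigl(1+o(\sqrt r)\bigr).
\end{equation}

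Let $r'=r+n^{-1/2}$ and $w(v)=\prod_{i=1}^k(P_i+v_i)^{-1/2}$. For small $\tau>0$,
define
\[
N(\tau)=n^{-d}\sum_{\substack{v:\,P+v\text{ is a type}\\F(v)<\tau}}w(v),\qquad
I(\tau)=\int_{F(v)<\tau}w(v)\,dv.
\]
A type $T$ has probability at most $e^{-nD(T\|P)}$. The types with $F\ge r'$ thus
have total probability at most $(n+1)^ke^{-nr'/2}=o(\sqrt r\,\Qc(nr))$. By
\eqref{eq:stirling}, the other rejected types have total probability
\begin{equation}\label{eq:stieltjes}
\bigl(1+O(1/n)\bigr)\Bigl(\frac n{2\pi}\Bigr)^{d/2}\int_{[r,r')}e^{-n\tau/2}\,dN(\tau).
\end{equation}

Substitute $v=\sqrt\tau\,x$. As $\tau\to0$, the convex set
$\{x:F(\sqrt\tau x)<\tau\}$ tends to $\{x:x^TJx\le1\}$, and $w(\sqrt\tau x)$ is the
constant $w(0)$ plus a function of norm $O(\sqrt\tau)$. We apply
Lemma~\ref{lem:lattice} with $R=n\sqrt\tau$, using part (b) for the constant and part
(a) for the rest. This gives $N(\tau)-I(\tau)=o(\tau^{(d-1)/2}/n)$ along every
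sequence $\tau\in[r,r']$, and hence uniformly on this interval. An integration by
parts now shows that replacing $N$ by $I$ changes \eqref{eq:stieltjes} by
\[
o\bigl(n^{d/2-1}r^{(d-1)/2}e^{-nr/2}\bigr)=o\bigl(\sqrt r\,\Qc(nr)\bigr).
\]

By the Morse lemma, there are smooth coordinates $\xi$ near $0$ in which
$F=|\xi|^2$. In them, $w\,dv=\tilde w(\xi)\,d\xi$ with $\tilde w$ smooth and
$\tilde w(0)=w(0)/\sqrt{\det J}=1$. The linear part of $\tilde w$ averages to zero
on spheres, so
\[
I'(\tau)=\frac{\pi^{d/2}}{\Gamma(d/2)}\,\tau^{d/2-1}\bigl(1+O(\tau)\bigr).
\]
With $I$ in place of $N$, the expression \eqref{eq:stieltjes} therefore equals
$\Qc(nr)(1+O(r))$. This proves \eqref{eq:alpha}.

Fix $\delta>0$. By \eqref{eq:alpha}, the type-I error is eventually below
$\epsilon_n$ for $nr=c_n+\delta\sqrt{c_n/n}$, and eventually above $\epsilon_n$ for
$nr=c_n-\delta\sqrt{c_n/n}$. So the optimal test has a threshold $r_n$ with
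\begin{equation}\label{eq:rvan}
r_n-c_n/n=o(\sqrt{r_n}/n).
\end{equation}
By Lagrange's condition, the minimizer of $D(T\|Q)$ subject to $2D(T\|P)\le r$ has,
for small $r$, the form $T_i\propto P_i^{1-\lambda}Q_i^\lambda$. Along this smooth
curve, $r\sim V\lambda^2$ and $dr/d\lambda\sim2V\lambda$ as $\lambda\downarrow0$.
Hence $|dT/dr|=O(r^{-1/2})$, and \eqref{eq:rvan} gives $P+v_n=P_n^*+o(1/n)$ for the
minimizer $v_n$ of Lemma~\ref{lem:cap}. Theorem~\ref{thm:van} now follows from
Lemma~\ref{lem:cap}(b), since $r_n\sim c_n/n$ and $\sigma_Q^2=V$.

\section{Proof of Theorem~\ref{thm:opt} and Related Results}\label{sec:pf3}
\subsection{Proof of Part 1 of Theorem~\ref{thm:opt}}
By Part 1 of Theorem~\ref{thm:main}, the integrand of $\mathcal G_n(T_n^{\tD})$ is
uniformly bounded. By Part 2, it converges to $(B(x)-\bar B)/(2c)$ outside a
countable set. This limit has $\mu$-integral zero, and dominated convergence
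completes the proof.

\subsection{Proof of Part 2 of Theorem~\ref{thm:opt}}
We bound the given test, in the manner of the Neyman--Pearson lemma, by a function of
a mixture of likelihood ratios. The mixture has convex sublevel sets, so
\eqref{eq:clt} lets us pass to the Gaussian measure. Log-concavity then finishes the
argument.

We work in normalized coordinates and write $R=\sqrt n$ and $U_n=(A/c)^{1/2}X_n$.
Let $Q_u$, $u\in\Sp$, denote the alternatives on the surface, so that
$\theta(Q_u)\cdot X_n=s(u)\,u\cdot U_n$. Define
\[
Y(u)\triangleq\EE_P\bigl[T_ne^{Rs(u)\,u\cdot U_n}\bigr],\qquad
\bar Y(u)\triangleq\int_\BB e^{Rs(u)\,u\cdot y}\,\gamma(dy),
\]
and
\[
H(u)\triangleq\frac1{s(u)}\ln\frac{Y(u)}{\bar Y(u)},\qquad
\ell_n(u)\triangleq\frac{\ln Y(u)}{Rs(u)}.
\]
By \eqref{eq:LR}, $\beta_n(T_n,Q_u)=e^{-nD(P\|Q_u)}Y(u)$.

On $\Sp$, the smooth function $u\mapsto s(u)(u\cdot u_0-1)$ has a unique maximum at
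$u_0$, with Hessian $-s(u_0)$ times the identity. For a smooth amplitude $a$,
Laplace's method \cite[Ch.~IX]{Wong} thus gives
\begin{equation}\label{eq:laplace}
\int_\Sp e^{Rs(u)(u\cdot u_0-1)}a(u)\,\omega(du)
=\Bigl(\frac{2\pi}{Rs(u_0)}\Bigr)^{(d-1)/2}\bigl(a(u_0)+O(1/R)\bigr).
\end{equation}
(The terms of order $R^{-1/2}$ are odd and integrate to zero.) The error is uniform
in $u_0$ and over compact smooth families of functions $a$ and $s$. We write
$\bar Y(u)$ in polar coordinates, apply \eqref{eq:laplace} with constant $s$ on each
sphere of radius at least $1/2$, and integrate over the radius. The smaller spheres
contribute an exponentially small fraction. Uniformly in $u$, we get
\begin{equation}\label{eq:Ybar}
\bar Y(u)=\frac{e^{Rs(u)}}{Rs(u)}\Bigl(\frac{2\pi}{Rs(u)}\Bigr)^{(d-1)/2}
\psi(u)\bigl(1+O(1/R)\bigr).
\end{equation}
Since $\psi(u)=c^{d/2}(\det A)^{-1/2}\varphi(x)$, a comparison with
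\eqref{eq:Lambda} shows that $\Lambda_n(Q_u)=nD(P\|Q_u)-\ln\bar Y(u)+o(1)$.
Consequently,
\begin{equation}\label{eq:GH}
\mathcal G_n(T_n)=-\int H\,d\mu+o(1),\qquad H=R(\ell_n-1)+O(\ln R).
\end{equation}

Suppose that Part 2 fails. Then there is a $\delta_0>0$ such that, along a
subsequence,
\begin{equation}\label{eq:contra}
\int H\,d\mu\le-\delta_0 .
\end{equation}
By \eqref{eq:GH}, $\limsup\int\ell_n\,d\mu\le1$ along this subsequence.

\begin{lemma}\label{lem:rigid}
If $\alpha_n(T_n)\le\epsilon$ and $\limsup\int\ell_n\,d\mu\le1$ along a subsequence,
then along a further subsequence
\[
\min_{u\in\Sp}\ell_n(u)\ge1-o(1)\qquad\text{and}\qquad\int|\ell_n-1|\,d\mu\to0.
\]
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:rigid}.\end{IEEEproof}

We restrict $n$ to this subsequence, so that $\int|H|\,d\mu=o(R)$. For $\tau\in\RR$
and $y\in\RR^d$, define
\begin{align*}
m_\tau(y)&\triangleq\int_\Sp
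\frac{\exp\{Rs(u)\,u\cdot y-\tau s(u)H(u)\}}{Rs(u)\bar Y(u)}\,\psi(u)\,\omega(du),\\
G(\tau)&\triangleq\int\bigl(1-m_\tau(y)\bigr)_+\,\gamma(dy),
\end{align*}
and let $a_0\triangleq\int_\Sp(\psi/s)\,d\omega$. The function $m_\tau(y)$ is jointly
convex in $(\tau,y)$. Hence $(1-m_\tau(y))_+\psi(y)$ is jointly log-concave, and $G$
is log-concave by Pr\'ekopa's theorem.

\emph{Step 1: The value and slope of $G$ at $0$.}
By \eqref{eq:laplace} and \eqref{eq:Ybar}, uniformly in $u_0\in\Sp$ and $|t|\le1$,
\[
m_0\bigl((1+t/R)u_0\bigr)=e^{ts(u_0)}\bigl(1+O(1/R)\bigr).
\]
Take $t=\pm M/R$ with a large constant $M$. Since $\Omega\triangleq\{m_0<1\}$ is
convex, it follows that
\[
(1-M/R^2)\BB\subseteq\Omega\subseteq(1+M/R^2)\BB .
\]
Thus $\gamma(\Omega)=1-\epsilon+O(R^{-2})$. By a change of variables, dilating $\BB$
by $1\pm M/R^2$ multiplies the integral defining $\bar Y(u)$ by $1+O(1/R)$. Hence,
uniformly in $u$,
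\[
\int_\Omega e^{Rs(u)\,u\cdot y}\,\gamma(dy)=\bar Y(u)\bigl(1+O(1/R)\bigr).
\]
We may differentiate $G$ at $0$ under the integral sign, because
$|\partial_\tau m_\tau|\le m_\tau\max|sH|$ and the set $\{m_0=1\}=\partial\Omega$ is
null. Fubini's theorem then gives
\begin{align}
G(0)&=\gamma(\Omega)-\int_\Omega m_0\,d\gamma
=1-\epsilon-\frac{a_0}R+O(R^{-2}),\label{eq:G0}\\
R\,G'(0)&=\int_\Sp H(u)\bigl(1+O(1/R)\bigr)\psi(u)\,\omega(du)
=\int_\Sp H\psi\,d\omega+o(1).\label{eq:G0p}
\end{align}
The last equality uses $\int|H|\,d\mu=o(R)$.

\emph{Step 2: The value of $G$ at $1$.}
By the definitions of $H$ and $\ell_n$,
\[
m_1(y)=\int_\Sp e^{Rs(u)(u\cdot y-\ell_n(u))}\frac{\psi(u)}{Rs(u)}\,\omega(du),
\qquad\EE_P[T_n\,m_1(U_n)]=\frac{a_0}R .
\]
Since $0\le T_n\le1$, we have $T_n\le(1-m_1(U_n))_++T_nm_1(U_n)$. Taking
expectations,
\begin{equation}\label{eq:NPstep}
1-\epsilon-\frac{a_0}R\le\EE_P\bigl[(1-m_1(U_n))_+\bigr]
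=\int_0^1P^n\bigl(m_1(U_n)<t\bigr)\,dt .
\end{equation}
Fix $\delta\in(0,1)$. By Lemma~\ref{lem:rigid}, $m_1(y)\to0$ uniformly for
$|y|\le1-\delta$. If $|y|\ge1+\delta$, then the set
$\{u\in\Sp:u\cdot y\ge1+\delta/2\}$ has measure bounded away from zero, while
$\ell_n\le1+\delta/4$ outside a set of measure $o(1)$. So $m_1(y)\to\infty$ uniformly
for such $y$.

It follows that the convex sets $\{m_1<t\}$, $0<t\le1$, are eventually all contained
in $2\BB$, and that each of them tends to $\BB$. By \eqref{eq:clt}, the quantity
$R\,[P^n(m_1(U_n)<t)-\gamma(m_1<t)]$ is bounded uniformly in $t$ and tends to zero for
each $t$. By dominated convergence, the right-hand side of \eqref{eq:NPstep} equals
$G(1)+o(1/R)$. In view of \eqref{eq:G0},
\begin{equation}\label{eq:G1}
G(1)\ge G(0)-o(1/R).
\end{equation}

\emph{Step 3: Conclusion.}
Since $\ln G$ is concave and $G(0)\to1-\epsilon>0$, \eqref{eq:G1} implies
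\[
G'(0)\ge G(0)\ln\frac{G(1)}{G(0)}\ge-o(1/R).
\]
By \eqref{eq:G0p}, $\liminf\int H\,d\mu\ge0$. This contradicts \eqref{eq:contra} and
proves Part 2.

\subsection{Proof of Corollary~\ref{cor:region}}
For $j\ge2$, let $\cQ_j=\{Q\in\cQ:1/j\le s_Q\le j\}$ and
$g_j(x)=\max_{1/j\le s\le j}g(Q_{x,s})/s$. The functions $g_j$ are continuous and
increase with $j$. By monotone convergence, \eqref{eq:region} holds if, and only if,
$\int g_j\,d\mu\le0$ for all $j$.

Suppose that $g$ is achievable. By Part 2 of Theorem~\ref{thm:opt},
$\int g(Q_{x,s(x)})/s(x)\,\mu(dx)\le0$ for every smooth $s:\partial K\to[1/j,j]$. By
bounded convergence, this extends to measurable $s$ with the same range. By uniform
continuity, a step function $s$ can be chosen so that the integrand is uniformly as
close to $g_j$ as we wish. Hence $\int g_j\,d\mu\le0$.

Conversely, assume \eqref{eq:region}. Let $\eta(x)=h(Q_{x,1})$, so that
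$h(Q_{x,s})=s\eta(x)$. If $\eta(x)>0$, then $Ax/(c\eta(x))$ is a nonzero integer
vector. Therefore $\{\eta\ge\delta\}$ is finite for every $\delta>0$. By
approximating $g_j+\delta$ from above and adding narrow bumps at these finitely many
points, we find a smooth function $f_j$ on $\partial K$ with
\[
f_j\ge g_j+\eta,\qquad\int f_j\,d\mu\le j^{-2}.
\]
Let $B_j$ be the positively homogeneous extension of degree three of $2cf_j$. It is
twice continuously differentiable on $\RR^d$. Put $F(v)=v^TAv+B_j(v)$ in a small
ball around $0$, and $F=1$ elsewhere. This $F$ satisfies Definition~\ref{def:div},
and its constant \eqref{eq:b} obeys $b\ge g+h-1/j$ on $\cQ_j$. By \eqref{eq:unif} and
the compactness of $\cQ_j$, there is an $n_j$ such that the associated test satisfies
\[
-\ln\beta_n^{\tD}(Q)\ge\Lambda_n(Q)+g(Q)-2/j,\qquad Q\in\cQ_j,\ n\ge n_j.
\]
We may take $n_j$ strictly increasing. Using the $j$-th test for
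$n_j\le n<n_{j+1}$ shows that $g$ is achievable.

\subsection{Proof of Proposition~\ref{prop:hodges}}
Choose positive $\delta_n\to0$ with $\sqrt n\,\delta_n^k/(1+|a_n|)\to\infty$. Fix
$u_0\in\Sp$. Since $d\ge2$, for large $n$ there is a $u_n\in\Sp$ with
$u_n\cdot u_0=1-4\delta_n$. Accept $P$ if $U_n$ lies in one of the two disjoint balls
\[
(1-\delta_n^k)\BB\qquad\text{and}\qquad(1+2\delta_n)u_n+\delta_n\BB .
\]
The first has $\gamma$-measure $1-\epsilon-O(\delta_n^k)$, and the second has
$\gamma$-measure at least a constant times $\delta_n^{k-1}$. By \eqref{eq:clt}, the
type-I error is at most $\epsilon$ for large $n$. For the remaining $n$, always
accept.

Fix $Q$, and let $u\in\Sp$ correspond to $x_Q$. The maximum of $u\cdot y$ over the
second ball is $(1+2\delta_n)\,u\cdot u_n+\delta_n$. If $u\ne u_0$, this tends to
$u\cdot u_0<1$. If $u=u_0$, it is at most $1-\delta_n$. In both cases,
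$u\cdot U_n\le1-\delta_n^k$ on the acceptance region for large $n$. By \eqref{eq:LR},
\[
-\ln\beta_n(T_n,Q)\ge nD(P\|Q)-s_Q\sqrt n+s_Q\sqrt n\,\delta_n^k,
\]
and the last term eventually exceeds $a_n$.

\section{Conclusions}\label{sec:conc}
The third-order term of every divergence test is $\frac k4\ln n$, compared with
$\frac12\ln n$ for the Neyman--Pearson test. For $k\ge3$, the type-II error is
determined up to a factor $1+o(1)$ by the quadratic and cubic terms of the
divergence. Another test can lower the type-II error for some alternatives only by
raising it for others, and \eqref{eq:region} describes this trade-off exactly at the
level of the constant term. Our converse concerns the second-order terms $-s_Q$ that
arise from centered ellipsoids, which are those of divergence tests. We have not
treated tests whose limiting acceptance region is a general convex set. Corners and
flat faces should change the coefficient of $\ln n$ there.

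\appendices
\section{Proof of Lemma~\ref{lem:lattice}}\label{app:lattice}
For (a), attach to each lattice point the cube of side $1/R$ centered at it. Since
$C$ is a convex subset of $2K$, the cubes that meet $\partial C$ have total volume
$O(1/R)$, uniformly in $C$. On each cube inside $C$, the function $w$ varies by
$O(\|w\|/R)$. This proves (a).

For (b), we use the classical method of smoothing and Poisson summation; cf.\
\cite{Hlawka}. Write $\hat g(\xi)=\int g(x)e^{-2\pi i\xi\cdot x}dx$. Let $\zeta$ be a
smooth probability density supported in $K$, fix $a\in(0,1)$, and put
\[
\zeta_R(x)=(R/a)^d\zeta(Rx/a),\qquad C_\pm=(1\pm2a/R)C,\qquad g_\pm=w1_{C_\pm}.
\]
Eventually $K\subseteq2C$, so by convexity $C_-+\frac aRK\subseteq C$ and
$C+\frac aRK\subseteq C_+$. Since $\ln w$ is Lipschitz on $3K$,
\begin{equation}\label{eq:sandwich}
\bigl(1-O(a/R)\bigr)\,g_-*\zeta_R\le w1_C\le\bigl(1+O(a/R)\bigr)\,g_+*\zeta_R .
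\end{equation}
Moreover, $\hat g_\pm(0)=\int_Cw+O(a/R)$. None of these implied constants depends on
$a$. By Poisson summation,
\[
R^{-d}\sum_{x\in R^{-1}(\ZZ^d+z)}(g_\pm*\zeta_R)(x)
=\sum_{m\in\ZZ^d}\hat g_\pm(Rm)\,\hat\zeta(am)\,e^{2\pi im\cdot z}.
\]
We claim that $R\,\hat g_\pm(Rm)$ is bounded uniformly in $m\ne0$ and tends to zero
for each $m\ne0$. Since $\sum_m|\hat\zeta(am)|<\infty$, the terms with $m\ne0$ then
sum to $o(1/R)$. By \eqref{eq:sandwich}, $\limsup R|\Delta|=O(a)$, and (b) follows by
letting $a\to0$.

To prove the claim, let $\Phi(t)$ and $\Phi_0(t)$ be the integrals of $g_\pm$ and of
$w1_K$ over the hyperplane $\{x:x\cdot m/|m|=t\}$. Both functions have compact
support, and both are log-concave by Pr\'ekopa's theorem, hence unimodal. The
distributional derivative $d\Phi$ is thus a signed measure of total variation
$2\sup\Phi=O(1)$, and
\begin{equation}\label{eq:fourier}
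2\pi R|m|\,|\hat g_\pm(Rm)|=\Bigl|\int e^{-2\pi iR|m|t}\,d\Phi(t)\Bigr|.
\end{equation}
This gives the uniform bound.

Now fix $m$. Since $d\ge2$, the function $\Phi_0$ is continuous and vanishes at the
endpoints of its support. Being log-concave, it is therefore absolutely continuous.
Since $C_\pm\to K$, we have $\Phi\to\Phi_0$ uniformly. Let $\mathcal I$ be a compact
interval in the interior of the support of $\Phi_0$. The concave functions $\ln\Phi$
converge on a neighborhood of $\mathcal I$, so their derivatives are uniformly
bounded and converge almost everywhere on $\mathcal I$. Hence $\Phi'\to\Phi_0'$ in
$L^1(\mathcal I)$. By unimodality, the variations of $\Phi$ and $\Phi_0$ outside
$\mathcal I$ are at most $4\sup_{t\notin\mathcal I}\Phi_0(t)+o(1)$, which can be made
arbitrarily small by enlarging $\mathcal I$. Thus $d\Phi\to\Phi_0'(t)\,dt$ in total
variation, and \eqref{eq:fourier} tends to zero by the Riemann--Lebesgue lemma.

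\section{Proof of Lemma~\ref{lem:cap}}\label{app:cap}
Write $\theta=\theta(Q)$, $\sigma=\sigma_Q$, and $h=h(Q)$. On $\{F\le r_n\}$, we have
$|v|=O(\sqrt{r_n})$, so the gradient of $v\mapsto D(P+v\|Q_n)$ is
$-\theta+o(1)\ne0$. Hence $F(v_n)=r_n$, and for some $\lambda_n>0$,
\[
\theta_n\triangleq-\nabla_vD(P+v\|Q_n)\big|_{v=v_n}=\lambda_n\nabla F(v_n)
=2\lambda_n\bigl(Av_n+o(|v_n|)\bigr).
\]
Since $\theta_n\to\theta$ and $v_n^TAv_n\sim r_n$, we get
$2\lambda_n\sqrt{r_n}\to\sigma$ and $v_n/\sqrt{r_n}\to A^{-1}\theta/\sigma$. Put
\[
L\triangleq\sqrt{n/\lambda_n},\qquad t(y)\triangleq-\theta_n\cdot y,\qquad
q(y)\triangleq\frac{y^TAy}{L^2},\qquad
\kappa\triangleq\frac{\pi^{(d-1)/2}}{\sigma\sqrt{\det A}}.
\]
Then $L^2\sim2n\sqrt{r_n}/\sigma$, so $L\to\infty$ and $L^2=o(n)$.

The types near $P$ are the points $P+v_n+y/n$ with
$y\in\mathbb L_n\triangleq\ZZ^d-n(P+v_n)$. Uniformly for $|y|=O(L^2)$, Taylor's
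theorem gives
\begin{align*}
n\lambda_n\bigl(F(v_n+y/n)-r_n\bigr)&=-t(y)+(1+o(1))\,q(y),\\
nD(P+v_n+y/n\,\|Q_n)-nE_n&=t(y)+O(|y|^2/n)=t(y)+o(1)\,q(y).
\end{align*}
The condition $|y|=O(L^2)$ holds for all accepted types. It also holds on the set
$\{aq<t\}$ for each fixed $a>0$. Define
\[
\Sigma_n(a)\triangleq\frac1{\kappa L^{d-1}}
\sum_{y\in\mathbb L_n:\;aq(y)<t(y)}e^{-at(y)} .
\]
The factor multiplying $\rho_ne^{-nE_n}$ in \eqref{eq:cap} is asymptotic to
$(2\pi n)^{-d/2}\sqrt{\det J}\,\kappa L^{d-1}$. Summing \eqref{eq:stirling} over the
accepted types thus yields, for every fixed $\delta\in(0,1)$,
\begin{equation}\label{eq:rhoS}
(1-o(1))\,\Sigma_n(1+\delta)\le\rho_n\le(1+o(1))\,\Sigma_n(1-\delta).
\end{equation}

We next compute the corresponding integrals. Let
$\sigma_n^2=\theta_n^TA^{-1}\theta_n$. In the coordinates $A^{1/2}y$, the sections of
$\{aq<t+\eta\}$ with $t$ constant are balls of dimension $d-1$. For $\eta\in\RR$,
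dominated convergence therefore gives
\begin{align}
I_n(a,\eta)&\triangleq\frac1{\kappa L^{d-1}}\int_{aq(y)<t(y)+\eta}e^{-at(y)}\,dy
\notag\\
&=\frac{\sigma/\sigma_n}{\Gamma(k/2)}\int
\Bigl(\frac{t+\eta}a-\frac{t^2}{L^2\sigma_n^2}\Bigr)_+^{k/2-1}e^{-at}\,dt
\;\longrightarrow\;a^{-d}e^{a\eta}.\label{eq:In}
\end{align}
For $k=2$, the power $(\cdot)_+^0$ is read as the indicator of positivity.

\subsection*{Proof of (a)}
Fix $\eta>\eta_0>h/2$. For every $z\in[0,1]^d$, there is an $m\in\ZZ^d$ with
$|\theta\cdot(z+m)|<\eta_0$, and by compactness finitely many $m$ suffice. Cutting
$[0,1)^d$ into finitely many pieces and translating them, we obtain a bounded
measurable set $\mathcal F$ of volume one whose $\ZZ^d$-translates tile $\RR^d$ and
on which $|\theta\cdot z|<\eta_0$.

Let $0<a_-<a<a_+$. Since $\sqrt q$ is a norm that is $O(1/L)$ on $\mathcal F$, we have,
uniformly in $y\in\RR^d$ and $y'\in y+\mathcal F$,
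\[
a_-q(y')-o(1)\le aq(y)\le a_+q(y')+o(1),\qquad|t(y')-t(y)|\le\eta_0+o(1).
\]
For large $n$, it follows that
\[
a_+q(y')<t(y')-\eta\ \Longrightarrow\ aq(y)<t(y)\ \Longrightarrow\
a_-q(y')<t(y')+\eta .
\]
When the middle condition holds, $t(y)>0$, and hence
$e^{-a_+(t(y')+\eta)}\le e^{-at(y)}\le e^{-a_-(t(y')-\eta)}$. Integrating over
$y'\in y+\mathcal F$ and summing over $y\in\mathbb L_n$, we obtain
\begin{equation}\label{eq:compare}
e^{-a_+\eta}I_n(a_+,-\eta)\le\Sigma_n(a)\le e^{a_-\eta}I_n(a_-,\eta).
\end{equation}
Combine \eqref{eq:rhoS}--\eqref{eq:compare} and let $n\to\infty$. Then let
$a_\pm\to a$, $\delta\to0$, and $\eta\downarrow h/2$. This gives
$e^{-h}\le\liminf\rho_n\le\limsup\rho_n\le e^h$.

\subsection*{Proof of (b)}
The case $h=0$ is contained in (a), so let $h>0$. If $r_n=O(1/n)$, then
$\theta_n-\theta=O(n^{-1/2})=o(1/L)$. If $\tD$ is twice the KL divergence, then
$\theta_n=\theta-\frac12\nabla F(v_n)=\theta-\theta_n/(2\lambda_n)$, so $\theta_n$ is
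parallel to $\theta$. In either case,
\begin{equation}\label{eq:t0}
t(y)=-\theta\cdot y+o(1)\quad\text{whenever }|y|=O(L)\text{ and either }t(y)
\text{ or }\theta\cdot y\text{ is bounded.}
\end{equation}
By the comparison that led to \eqref{eq:compare}, the terms of $\Sigma_n(a)$ with
$t(y)>\tau$ contribute an amount that vanishes as $\tau\to\infty$, uniformly for large
$n$. The remaining terms have $|y|=O(L)$, so \eqref{eq:t0} applies to them.

Let $\xi_n=n\,\theta\cdot(P+v_n)$. The set $\mathbb L_n$ is the union of the layers on
which $-\theta\cdot y=t_j\triangleq\xi_n+jh$, $j\in\ZZ$. Each layer is a translate of
the fixed lattice $\ZZ^d\cap\theta^\perp$, which has rank $d-1\ge1$ and covolume
$|\theta|/h$. For bounded $t_j$, the set $\{aq<t\}$ meets the hyperplane of the layer
in a region that lies between the two ellipsoids $\{aq<t_j\pm o(1)\}$. These have a
fixed shape and $(d-1)$-dimensional volume
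\[
|\theta|\,\kappa L^{d-1}\Bigl(\frac{(t_j/a)_+^{k/2-1}}{\Gamma(k/2)}+o(1)\Bigr).
\]
The number of points of the layer in such an ellipsoid is its volume divided by the
covolume, up to an error $O(L^{d-2})$. Summing over the layers and letting
$\tau\to\infty$, we obtain
\[
\Sigma_n(a)=\frac h{\Gamma(k/2)}\sum_{j\in\ZZ}(t_j/a)_+^{k/2-1}e^{-at_j}+o(1).
\]
As $a\to1$, the first term on the right differs from $\Psi_h(\xi_n)$ by an amount that
vanishes uniformly in $\xi_n$. Together with \eqref{eq:rhoS}, this proves (b).

\section{Proof of Lemma~\ref{lem:rigid}}\label{app:rigid}
The measures $\nu_n(\cdot)=\EE_P[T_n1\{U_n\in\cdot\}]$ have mass at least
$1-\epsilon$. They are dominated by the laws of $U_n$, which converge weakly to
$\gamma$. Along a further subsequence, $\nu_n$ thus converges weakly to a measure
$\nu\le\gamma$ of mass at least $1-\epsilon$. Let $C$ be the closed convex hull of the
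support of $\nu$, and let $\ell_C(u)=\sup_{y\in C}u\cdot y$. Then
$\gamma(C)\ge1-\epsilon=\gamma(\BB)$.

If $y$ lies in the support of $\nu$ and $\delta>0$, then $\nu_n(y+\delta\BB)$ is
eventually bounded away from zero, and
\[
\ell_n(u)\ge u\cdot y-\delta+\frac{\ln\nu_n(y+\delta\BB)}{Rs(u)}.
\]
Letting $\delta\to0$ and passing to convex combinations and their limits, we find
that, for every $y\in C$,
\begin{equation}\label{eq:lower}
\ell_n(u)\ge u\cdot y-o(1),\quad\text{uniformly in }u\in\Sp .
\end{equation}
Fatou's lemma now gives $\int\ell_C\,d\mu\le1$. In particular, $C$ is bounded.
Otherwise it would contain a ray, and $\ell_C$, which is bounded below, would be
infinite on an open hemisphere.

We next show that $\BB\subseteq C$, by the usual derivation of a Minkowski-type
inequality from log-concavity. For $\tau\in[0,1]$, let $C_\tau=(1-\tau)\BB+\tau C$.
If $\rho u\in C_\tau$ with $\rho\ge0$ and $u\in\Sp$, then
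$\rho\le1+\tau(\ell_C(u)-1)$. Hence, as $\tau\downarrow0$,
\[
\gamma(C_\tau)\le\gamma(\BB)+\tau\int_\Sp(\ell_C-1)\psi\,d\omega+O(\tau^2)
\le\gamma(\BB)+O(\tau^2).
\]
By Pr\'ekopa's theorem, $\tau\mapsto\gamma(C_\tau)$ is log-concave, so
$\gamma(C_{1/2})\le\gamma(\BB)$. On the other hand, the Gaussian density satisfies
$\psi(\frac{y+y'}2)^2\ge\psi(y)\psi(y')e^{\kappa_0|y-y'|^2}$ for some $\kappa_0>0$.
Apply the Pr\'ekopa--Leindler inequality with $f=\psi1_{C_{1/2}}$,
$f_0=e^{\kappa_0\operatorname{dist}(\cdot,C)^2}\psi1_\BB$, and $f_1=\psi1_C$. This gives
\[
\gamma(\BB)^2\ge\gamma(C_{1/2})^2
\ge\gamma(C)\int_\BB e^{\kappa_0\operatorname{dist}(y,C)^2}\,\gamma(dy).
\]
Since $\gamma(C)\ge\gamma(\BB)$, the continuous function
$\operatorname{dist}(\cdot,C)$ must vanish on $\BB$. Thus $\BB\subseteq C$.

Applying \eqref{eq:lower} to the points of arbitrarily fine finite nets of $\Sp$
yields $\min_u\ell_n(u)\ge1-o(1)$. Together with $\limsup\int\ell_n\,d\mu\le1$, this
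implies $\int|\ell_n-1|\,d\mu\to0$.

\end{document}
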